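# Long Horizons in Revision Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-player revision games, in which each player receives random opportunities to revise the action that will be carried out at a deadline. We show that in every finite game the set of subgame-perfect equilibrium payoffs converges as the horizon grows. The limit is convex and does not depend on the initial actions. We then show that in almost every game the players move to one fixed action profile and wait there until the deadline is near. This holds for any number of actions when the revision rates are equal or close, and for all rates in zero-sum games.

**Keywords:** revision games, asynchronous moves, deadlines, commitment, turnpike. **JEL codes:** C72, C73.

## 1 Introduction

A *revision game* describes the period of preparation that precedes an interaction. Each player holds a prepared action, which everyone observes, and occasionally gets a chance to change it. When the deadline arrives, the prepared actions are played once. The model is due to Kamada and Kandori (2020), and has been applied to the pre-opening phase of stock exchanges and to election campaigns.

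A prepared action is not binding, but a player may never get another chance to change it. It is therefore a commitment that hardens as the deadline approaches. The exact length of the preparation period is rarely of interest, so predictions are usually stated for long horizons. This raises two questions:

1. Do the equilibrium payoffs converge as the horizon grows?
2. What do the players do while the deadline is still far away?

For asynchronous revisions, the answers are known in special classes of games. Calcagno, Kamada, Lovo and Sugaya (2014) solve common-interest games and $2\times2$ opposing-interest games. Gensbittel, Lovo, Renault and Tomala (2018) prove that the value of a zero-sum game converges, and they describe play in the $2\times2$ zero-sum case. To our knowledge, both questions have remained open for general two-player games.

As an illustration, consider the game in Table 1, and suppose that player 1 gets opportunities at rate 1 and player 2 at rate 2. Close to the deadline, each player matches the other's prepared action. Somewhat earlier, player 1 insists on $U$, since his faster opponent will probably have time to give in. When more than about $2.1$ units of time remain, the players prepare $U$ and $L$ whatever has happened before. Following Gensbittel et al., we call such a waiting point a *sur-place profile*.

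**Table 1: Battle of the Sexes**

| | $L$ | $R$ |
|---|---|---|
| $U$ | 2, 1 | 0, 0 |
| $D$ | 0, 0 | 1, 2 |

Theorem 1 answers the first question for every finite two-player game and all revision rates. The set of equilibrium payoffs converges to a convex set that is independent of the initial profile.

Theorems 2 and 3 address the second question. They show that the waiting in the illustration is typical: almost every game, of any size, has a sur-place profile. The reason is that the equations of backward induction expand volume, so only a null set of games can keep a player nearly indifferent between two actions forever. For general-sum games we need the rates to be equal or close, unless the faster player has two actions. We do not know whether this condition can be dropped. For zero-sum games we need no condition on the rates.

Section 2 presents the model. Section 3 studies the limit of the payoff sets, and Section 4 studies sur-place profiles. The main text sketches the longer proofs, and the appendix gives them in full.

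### 1.1 Related Literature

Our results touch three strands of literature. The first studies revision games. Kamada and Kandori (2020) focus on cooperation with synchronous opportunities, and Kamada and Sugaya (2020) study campaigns. We use the asynchronous model of Calcagno et al. (2014), who call the long-horizon limit the revision equilibrium payoff set. Theorem 1 shows that this set always exists. It also extends to non-zero-sum games the convergence theorem of Gensbittel et al. (2018), whose waiting result for $2\times2$ games is extended to all sizes by Theorem 3. Lovo and Tomala (2015) prove that Markov equilibria exist.

The second strand derives commitment from frictions in the timing of moves. Lagunoff and Matsui (1997) show that asynchronous moves select the efficient outcome in repeated pure coordination games. Caruana and Einav (2008) obtain a unique prediction for $2\times2$ games from switching costs that rise toward a deadline. In our setting switching is free, and the only friction is the risk of getting no further opportunity.

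The third strand studies limits of equilibrium payoff sets in dynamic games. Such limits need not exist, even in finite two-player stochastic games (Renault and Ziliotto, 2020). We borrow two standard devices: punishment by a worst equilibrium (Abreu, 1988), and the use of time in place of public randomization (Sorin, 1986). Our argument that almost all trajectories avoid sets of codimension two follows Aizenman (1978).

## 2 Model

**Revision Game.** Player 1 chooses a row $r$ out of $n_1\ge2$ rows, and player 2 chooses a column $c$ out of $n_2\ge2$ columns. Payoffs are $u(r,c)=(u_1(r,c),u_2(r,c))$, and $\|u\|$ is the largest absolute payoff. Player $i$ receives opportunities at the jumps of a Poisson process of rate $\lambda_i>0$. The two processes are independent, and $\Lambda=\lambda_1+\lambda_2$.

*Time always means the time remaining until the deadline.* The game $\Gamma(a,T)$ starts at time $T$ with prepared profile $a$. At each of his opportunities a player prepares any action, possibly the current one. All opportunities and choices are publicly observed. Payoffs are given by $u$ at the profile prepared at time $0$.

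We write $\Gamma_1(c,s)$ for the game that starts with an opportunity of player 1 at time $s$, when the column is $c$. This game does not depend on the row that he is about to replace. The game $\Gamma_2(r,s)$ is defined symmetrically.

**Equilibrium.** A strategy is a Borel map from histories to mixed actions, and *equilibrium* means subgame-perfect equilibrium. Payoffs are bounded, and the probability of more than $k$ further opportunities vanishes uniformly as $k$ grows. Hence the one-shot deviation principle applies. Let $E_T(a)$ be the set of equilibrium payoffs of $\Gamma(a,T)$.

Fix an equilibrium of $\Gamma(a,T)$. Let $v(t)\in E_t(a)$ be its continuation payoff if no opportunity has arrived by time $t$. Let $w^i(s)$ be its payoff if the first opportunity belongs to player $i$ and arrives at time $s$. For $0\le t\le T$,

$$v(T)=e^{-\Lambda(T-t)}v(t)+\int_t^T e^{-\Lambda(T-s)}\big[\lambda_1w^1(s)+\lambda_2w^2(s)\big]\,ds. \tag{1}$$

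**Markov Equilibria.** In a Markov profile, player 1's choice $f_t(c)$ depends only on the time and the column, and player 2's choice $g_t(r)$ depends only on the time and the row. The continuation payoffs $V(r,c)$, as functions of time, start at $u$ and solve

$$\dot V(r,c)=\lambda_1\big[V(f(c),c)-V(r,c)\big]+\lambda_2\big[V(r,g(r))-V(r,c)\big]. \tag{2}$$

The profile is an equilibrium if $f(c)$ always maximizes $V_1(\cdot,c)$ and $g(r)$ always maximizes $V_2(r,\cdot)$.

**Proposition 1** (Lovo and Tomala, 2015). *A Markov equilibrium exists. In particular, each $E_T(a)$ is nonempty.*

*Proof.* Let $f$ and $g$ range over mixtures of maximizers. The right side of (2) is then an upper hemicontinuous correspondence of linear growth, with nonempty compact convex values. Such a differential inclusion has a solution, and a measurable selection yields $f$ and $g$ (Aubin and Cellina, 1984, Chapters 1–2). ∎

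**Long Horizons.** Let $H_T$ be the closed convex hull of $\bigcup_aE_T(a)$. For $t<T$, every payoff in $E_T(a)$ is an expectation of continuation payoffs at time $t$, so $H_T\subseteq H_t$. Thus
$$E=\bigcap_T H_T$$
is nonempty, compact and convex, and $H_T\to E$ in the Hausdorff metric. This gives only an upper bound on $E_T(a)$, which could in principle oscillate inside $H_T$.

**Definition 1.** The profile $(r^*,c^*)$ is a *sur-place profile from time $t^*$* if, in every equilibrium and after every history, player 1 chooses $r^*$ and player 2 chooses $c^*$ at every opportunity with more than $t^*$ remaining.

"Almost every game" refers to Lebesgue measure on payoffs, with the action sets and rates fixed.

## 3 The Limit Payoff Set

Our first result shows that the upper bound is attained from every initial profile.

**Theorem 1.** *For every game, all rates, and every initial profile $a$, the set $E_T(a)$ converges to $E$ in the Hausdorff metric as $T\to\infty$.*

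*Proof.* [Sketch] An equilibrium that pays nearly an exposed point of $E$ must still pay nearly that point when player 2 gets an opportunity. That subgame depends only on the row. So each exposed point has a row from which player 2's next move delivers it.

Player 1's worst payoff in $E$ can be delivered from *every* row, since otherwise he would escape it. With this threat, we can make him choose whichever row the clock prescribes, and so obtain any point of $E$ that pays him more than his worst payoff. We then exchange the roles of the players. See Appendix A.1. ∎

**Remark 1.** The limit is the same if the players first choose the initial profile simultaneously. Given $z\in E$, follow every initial profile by an equilibrium that pays nearly $z$. Every Nash equilibrium of the resulting first stage pays nearly $z$.

**Remark 2.** Independence of the initial profile is special to two players. Let players 1 and 2 each get 1 at $(U,L)$ and $(D,R)$, and 0 elsewhere. Add a third player whose action is irrelevant and who gets 1 at $(U,L)$ and 0 elsewhere. Players 1 and 2 never leave either coordinated profile, so the third player's payoff depends on where they start.

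## 4 Sur-Place Profiles

### 4.1 A Reduced System

In (2), the term $V(f(c),c)$ depends only on the column, and $V(r,g(r))$ only on the row. This lets us replace the matrix $V$ by four vectors. Consider the system

$$\begin{aligned}
\dot x_r&=\lambda_2\big[x_r+u_1(r,g(r))+q_{g(r)}\big], &\quad \dot q_c&=\lambda_1\big[q_c+\max_r\,(u_1(r,c)+x_r)\big],\\
\dot y_c&=\lambda_1\big[y_c+u_2(f(c),c)+p_{f(c)}\big], &\quad \dot p_r&=\lambda_2\big[p_r+\max_c\,(u_2(r,c)+y_c)\big],
\end{aligned}\tag{3}$$

where $f(c)$ is a row that maximizes $u_1(r,c)+x_r$, and $g(r)$ is a column that maximizes $u_2(r,c)+y_c$.

**Proposition 2.** *Any solution of (3) that starts at zero yields a Markov equilibrium, with*
$$e^{\Lambda t}V_1(r,c)=u_1(r,c)+x_r+q_c,\qquad e^{\Lambda t}V_2(r,c)=u_2(r,c)+p_r+y_c. \tag{4}$$

*Proof.* Define $V$ by (4). By (3), the derivative of $e^{\Lambda t}V(r,c)$ is $e^{\Lambda t}[\lambda_1V(f(c),c)+\lambda_2V(r,g(r))]$, which is (2). The choices $f$ and $g$ are the required maximizers. ∎

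Thus $x_r$ is the strategic bonus that player 1 attaches to row $r$, and $y_c$ is player 2's bonus for column $c$. Say that a solution is *settled* at $(r^*,c^*)$ if $r^*$ is the unique maximizer in every column and $c^*$ is the unique maximizer in every row.

**Proposition 3.** *A solution that is settled at time $t^*$ is settled at the same profile for all $t>t^*$.*

*Proof.* For $r\ne r^*$, let $D=u_1(r^*,c^*)+x_{r^*}-u_1(r,c^*)-x_r>0$. While the solution is settled, $\dot D=\lambda_2D$. Hence $x_{r^*}-x_r$ increases, and so does the advantage of $r^*$ in every column. The same holds for $c^*$. ∎

**Example 1** (Battle of the Sexes; see Calcagno et al., 2014). In Table 1, let $\xi=x_U-x_D$ and $\eta=y_R-y_L$. For small $t$ the players match each other, and (3) gives
$$\xi=\tfrac{\lambda_2}{\Lambda}(e^{\Lambda t}-1),\qquad \eta=\tfrac{\lambda_1}{\Lambda}(e^{\Lambda t}-1).$$
Suppose that $\lambda_1=1$ and $\lambda_2=2$. At $t_1=\frac13\ln\frac52$ we have $\xi=1$ and $\eta=\frac12$. For larger $t$, player 1 chooses $U$ in both columns, and $\dot\eta=\eta-1$. At $t^*=t_1+\ln6\approx2.1$ the variable $\eta$ passes $-2$, and the solution settles at $(U,L)$.

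With equal rates, $\xi$ and $\eta$ reach 1 together. One solution continues with $f\equiv U$, $g(U)=L$ and $\eta\equiv1$, and its payoffs converge to $(2,1)$. By symmetry, another converges to $(1,2)$. So $E$ contains the segment between these points, and need not be a singleton.

### 4.2 General-Sum Games

We first show that the multiplicity in Example 1 is exceptional. Label the players so that $\lambda_1\ge\lambda_2$.

**Proposition 4.** *Fix any rates. In almost every game, $E$ is a single point $z$, and every equilibrium payoff of $\Gamma(a,T)$ is within $O((1+T)e^{-\lambda_2T})$ of $z$.*

The proof is in Appendix A.2. Convergence of payoffs does not mean that the players stop moving, since they could chase ever smaller gains forever. Our next result rules this out.

**Theorem 2.** *Suppose that*
$$\gamma:=(n_1-1)\lambda_2-(n_1-2)\lambda_1>0 .$$
*Then almost every game has a sur-place profile. Moreover, in any bounded set of games, those with no sur-place profile from time $t$ have measure $O((1+t)^{n_1+n_2}e^{-\gamma t})$.*

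The condition holds for games of every size when the rates are equal. It holds for all rates when the faster player has two actions.

*Proof.* [Sketch] Adding row and column constants to $u$ is the same as changing the initial point of (3). The system is discontinuous, but a change in one player's choice causes a jump only in the velocity of the *other* player's bonuses. Hence no volume is lost at the discontinuities, and the flow expands volume at a constant rate.

An unsettled solution has two bonuses within a bounded distance of each other. The reachable points with this property occupy a volume that grows more slowly than the flow expands. So the initial points that lead to them have vanishing measure. See Appendix A.3. ∎

When there is a sur-place profile, the players hold it at time $t^*$ with probability at least $1-2e^{-\lambda_2(T-t^*)}$. Thus the distribution of the final action profile converges as well. The limit is found by integrating (3) until it settles.

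### 4.3 Zero-Sum Games

Zero-sum games form a null set, so Theorem 2 says nothing about them. For these games we can dispense with the condition on the rates.

**Theorem 3.** *Fix any rates. Almost every zero-sum game has a sur-place profile. In any bounded set of zero-sum games, those with no sur-place profile from time $t$ have measure $O(e^{-\min(\lambda_1,\lambda_2)t})$.*

The proof is in Appendix A.4. The following example shows that the exceptional set can be nonempty.

**Example 2** (Matching pennies). By symmetry, (3) has a solution in which each player attaches the same bonus to his two actions at all times. Each player then best replies to the opponent's prepared action at every opportunity, however distant the deadline.

## 5 Conclusion

We have shown that every two-player revision game has a well-defined long-horizon prediction, which does not depend on where the players start. When the rates are equal or close, or the game is zero-sum, equilibrium play typically consists of a long wait at one profile followed by a final phase of bounded length.

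Two questions remain. We do not know whether Theorem 2 holds for general-sum games with $\gamma\le0$. We also do not know whether the payoff sets converge with three or more players, where by Remark 2 any limit may depend on the initial profile.

# Appendix

## A Proofs

### A.1 Proof of Theorem 1 (Limit Payoff Set)

In this subsection, $o(1)$ refers to $T\to\infty$. A family of equilibria indexed by $s$ is *Borel* if the strategies are jointly Borel in $s$ and the history.

Call a uniformly bounded collection of functions $\varphi_T$ on $[0,T]$ *negligible* if $\int_{T-\ell}^T|\varphi_T|\to0$ for every $\ell>0$. In that case, for all $\ell,\kappa>0$,
$$\sup_{t\in[T-\ell,T]}\int_0^te^{-\kappa(t-s)}|\varphi_T(s)|\,ds\to0. \tag{5}$$

**Lemma 1.** *Suppose that for each row $r$ we are given a Borel family of equilibria of $\Gamma_2(r,s)$, $s\le T$, with payoffs $G(r,s)$. Then each $\Gamma(a,T)$ has an equilibrium that passes to the given one at player 2's first opportunity. Its continuation payoff $v(t)$ is within $\|u\|e^{-\lambda_2t}$ of*
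$$\int_0^t\lambda_2e^{-\lambda_2(t-s)}\,\mathbb E[G(r_s,s)]\,ds,$$
*where $r_s$ is the row prepared at time $s$ if player 2 has had no opportunity. The same holds with the roles exchanged.*

*Proof.* Until player 2's first opportunity, the column $c$ is fixed and only player 1 makes choices. His optimal values solve
$$\dot W(r)=\lambda_1\big[\max_{r'}W(r')-W(r)\big]+\lambda_2\big[G_1(r,t)-W(r)\big],$$
starting from $u_1(r,c)$. This equation is Lipschitz in $W$ and Borel in $t$, so it has a solution. Let him choose the first maximizing row. The one-shot deviation principle gives an equilibrium. The formula follows by conditioning on the time of player 2's first opportunity. ∎

For $\theta\in\mathbb R^2$, let $h_t(\theta)=\max_{z\in H_t}\theta\cdot z$. As $t$ grows, this decreases to $h(\theta)=\max_{z\in E}\theta\cdot z$. Since $E\subseteq H_T$, for every $T$ some game $\Gamma(a,T)$ has an equilibrium with $\theta\cdot v(T)\ge h(\theta)-1/T$.

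**Lemma 2.** *Suppose that for each $T$ we are given an equilibrium of some $\Gamma(a,T')$, where $T'\in[T,T+1]$, with $\theta\cdot v(T')\ge h(\theta)-o(1)$. Then, for $i=1,2$ and every $\ell$,*
$$\int_{T'-\ell}^{T'}|\theta\cdot w^i(s)-h(\theta)|\,ds\to0 .$$

*Proof.* Put $t=T'-\ell$. By (1),
$$h_t(\theta)-\theta\cdot v(T')=e^{-\Lambda\ell}\big[h_t(\theta)-\theta\cdot v(t)\big]+\sum_i\lambda_i\int_t^{T'}e^{-\Lambda(T'-s)}\big[h_t(\theta)-\theta\cdot w^i(s)\big]ds .$$
Every bracket is nonnegative, because $v(t)$ and $w^i(s)$ lie in $H_t$. The left side tends to zero, and $h_t(\theta)\to h(\theta)$. ∎

Suppose that $z$ is an *exposed* point of $E$, that is, the unique maximizer of some $\theta$. By compactness, for large $t$, the points of $H_t$ whose $\theta$-value is near $h(\theta)$ are near $z$. Lemma 2 therefore gives the following fact.

> $(*)$ For each $T$ there are a row $r$ and a Borel family of equilibria of $\Gamma_2(r,s)$, $s\le T$, with payoffs $G(s)$, such that $G-z$ is negligible.

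Let $m_i=\min_{z\in E}z_i$.

**Lemma 3.** *There are equilibria of $\Gamma(a,T)$, one for each $a$ and $T$, whose continuation payoffs $P(a,t)$ in the absence of opportunities satisfy, for every $\ell$,*
$$\sup_{t\in[T-\ell,T]}P_1(a,t)\le m_1+o(1).$$

*Proof.* Take $\theta=(-1,0)$ and an equilibrium of some $\Gamma((r^0,c^0),T+1)$ that pays player 1 at most $m_1+o(1)$. By Lemma 2, there is $s^*\in[T,T+1]$ with $w^1_1(s^*)\le m_1+o(1)$.

Player 1 chooses optimally at this opportunity. Hence, for *every* row $r$, the continuation after he chooses $r$ is an equilibrium of $\Gamma((r,c^0),s^*)$ that pays him at most $m_1+o(1)$. Apply Lemma 2 to each of these equilibria. For every $r$ we obtain a Borel family of equilibria of $\Gamma_2(r,s)$ such that $G_1(r,\cdot)-m_1$ is negligible. Now use Lemma 1 and (5). ∎

**Proof of Theorem 1.** Since $E_T(a)\subseteq H_T\to E$, it suffices by compactness to show that $\operatorname{dist}(z,E_T(a))\to0$ for a dense set of points $z\in E$. If $E$ is a singleton, this follows from Proposition 1. Otherwise, the points other than $(m_1,m_2)$ are dense in $E$. Moreover, a compact convex set is the closed convex hull of its exposed points (Rockafellar, 1970, Theorem 18.7). By symmetry between the players, we may therefore assume that
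$$z=\sum_{j=1}^J\pi_jz^j,\qquad z_1>m_1,$$
where the $z^j$ are exposed points and $\pi$ is a probability vector.

*Step 1: The construction.* For each $j$, take the row $r^j$ and the payoffs $G^j$ given by $(*)$. Cut $[0,T]$ into intervals of length $1/T$, the last possibly shorter. Cut each interval into $J$ pieces in the proportions $\pi$, and let $j(s)$ be the index of the piece containing $s$.

Fix a column $c$. We define a Borel family of equilibria of the games $\Gamma_1(c,\cdot)$ by the following rules, which apply until play passes to one of the given equilibria.

- At an opportunity at time $s$, player 1 is asked to choose $r^{j(s)}$. If he complies, play enters *mode* $j(s)$.
- If he chooses another row $r$, play passes to the time-$s$ continuation of the equilibrium of $\Gamma((r,c),T)$ from Lemma 3.
- If player 2 gets an opportunity in mode $j$, play passes to the equilibrium with payoff $G^j$.

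Player 1's optimal value $Z_1(j,t)$ in mode $j$ starts from $u_1(r^j,c)$ and solves
$$\dot Z_1(j,t)=\lambda_2G^j_1(t)+\lambda_1\max\Big\{Z_1(j(t),t),\ \max_{r\ne r^{j(t)}}P_1((r,c),t)\Big\}-\Lambda Z_1(j,t).$$
This equation is again Lipschitz in the unknowns and Borel in $t$. Let him choose a maximizer, complying in case of a tie. This is an equilibrium. Let $Z(j,t)$ be its payoff vector in mode $j$.

*Step 2: Player 1 complies.* Suppose that, starting in mode $j$ at time $t$, player 1 always complied. With probability $\frac{\lambda_2}{\Lambda}(1-e^{-\Lambda t})$, the next opportunity is player 2's, and it finds mode $j$. In the remaining cases in which player 2 gets an opportunity, the mode that he finds is $j(s)$, where $s$ is the time of player 1's last opportunity before it. This time has density
$$\lambda_1e^{-\lambda_2(t-s)}\tfrac{\lambda_2}{\Lambda}(1-e^{-\Lambda s}),$$
whose total mass tends to $\lambda_1/\Lambda$. The pieces become arbitrarily short as $T$ grows. So, by (5), the payoff from always complying is
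$$\bar z^j+o(1),\qquad\text{where }\ \bar z^j=\frac{\lambda_2z^j+\lambda_1z}{\Lambda},$$
uniformly for $t\in[T-\ell,T]$.

Now $Z_1(j,t)$ is at least player 1's payoff from always complying, and
$$\bar z^j_1\ge m_1+\tfrac{\lambda_1}{\Lambda}(z_1-m_1)>m_1 .$$
By Lemma 3, for large $T$ he complies throughout $[T-\ell,T]$.

For $t\ge T-\ell/2$, equilibrium play therefore differs from permanent compliance with probability at most $e^{-\lambda_2\ell/2}$. Since $\ell$ is arbitrary, $Z(j,t)=\bar z^j+o(1)$ uniformly on each window $[T-\ell,T]$. Thus, for every column $c$, our equilibrium of $\Gamma_1(c,s)$ pays $\bar z^{j(s)}$ up to a negligible function of $s$.

*Step 3: The initial profile.* Apply Lemma 1 to these families, with the roles exchanged. We obtain an equilibrium of $\Gamma(a,T)$ with payoff
$$\int_0^T\lambda_1e^{-\lambda_1(T-s)}\,\bar z^{j(s)}\,ds+o(1)=\sum_j\pi_j\bar z^j+o(1)=z+o(1).\qquad∎$$

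### A.2 Proof of Proposition 4 (Generic Games)

Adding a constant to all coordinates of one of $x,y,p,q$ changes no choice, and it changes each of the four velocities only by a constant vector. So (3) defines a system on the space $\Omega$ in which each of the four vectors is taken modulo constants. Write $|x|=\max_rx_r-\min_rx_r$, and similarly for the other vectors.

Starting (3) at $(x^0,y^0,p^0,q^0)$ is equivalent to starting it at zero in the game
$$\big(u_1(r,c)+x^0_r+q^0_c,\ \ u_2(r,c)+p^0_r+y^0_c\big). \tag{6}$$

Call $u$ *nondegenerate* if
$$u_i(r,c)-u_i(r',c)\ne u_i(r,c')-u_i(r',c')$$
for both players and all $r\ne r'$, $c\ne c'$. Almost every game is nondegenerate, and the shifts (6) preserve this property.

Call a solution *regular* if it is defined for all $t\ge0$, ties between maximizers occur at only finitely many times in each bounded interval, and the two players are never tied at the same time.

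**Lemma 4.** *Fix a nondegenerate $u$. Almost every initial point in $\Omega$ has a unique solution, and this solution is regular. On these points the time-$t$ map is injective and multiplies volume by $e^{\kappa t}$, where*
$$\kappa=2(n_1-1)\lambda_2+2(n_2-1)\lambda_1 .$$

*Proof.* For each column $c$ and each pair of rows $r\ne r'$, consider the hyperplane on which
$$D=u_1(r,c)+x_r-u_1(r',c)-x_{r'}$$
vanishes. Consider also the analogous hyperplanes for player 2. By nondegeneracy, these hyperplanes are distinct. In each region between them, (3) is affine with divergence $\kappa$.

*Crossings.* Take a point that lies on the hyperplane $\{D=0\}$ and on no other. Near this point $g$ is constant, and on both sides of the hyperplane
$$\dot D=\lambda_2(D+\Delta),$$
where
$$\Delta=u_1(r,g(r))-u_1(r,c)-u_1(r',g(r'))+u_1(r',c)+q_{g(r)}-q_{g(r')}.$$
In particular, the normal velocity is continuous across the hyperplane. There are three cases.

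1. If $g(r)=g(r')=c$, then $\Delta=0$, and a solution cannot reach the point from outside the hyperplane.
2. If $g(r)=g(r')\ne c$, then $\Delta$ is a nonzero constant.
3. If $g(r)\ne g(r')$, then $\Delta$ is a nonconstant affine function of $q$, so $\{D=\Delta=0\}$ has codimension two.

The same analysis applies to player 2's hyperplanes. Let $\Sigma$ be the union of all the sets from case 3 and all pairwise intersections of the hyperplanes. It is a finite union of affine subspaces of codimension two.

A solution that starts off the hyperplanes continues uniquely until the first time $\tau\le\infty$ at which it reaches $\Sigma$. Before $\tau$, it meets one hyperplane at a time and crosses it with nonzero normal velocity. These crossings cannot accumulate at a point outside $\Sigma$: near such a point, either $D$ is strictly monotone along the solution or case 1 applies. The solution is also determined backward in time. Hence the time-$t$ map is injective on $\{\tau>t\}$.

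*Volume.* Within the regions, volume grows at rate $\kappa$ by Liouville's formula. At a crossing, the flux entering the hyperplane equals the flux leaving it, because the normal velocities agree. So the time-$t$ map multiplies volume by $e^{\kappa t}$ on $\{\tau>t\}$.

*Avoiding $\Sigma$.* Fix $T$ and a bounded set of initial points. Up to time $T$, their solutions stay in a bounded set and have speed at most some $M$. If $\tau\le T$, then at the last multiple of $\varepsilon/M$ smaller than $\tau$, the solution is within $\varepsilon$ of $\Sigma$.

The relevant part of the $\varepsilon$-neighborhood of $\Sigma$ has volume $O(\varepsilon^2)$. So does its preimage at each of these $O(1/\varepsilon)$ times. Thus the initial points with $\tau\le T$ have measure $O(\varepsilon)$ for every $\varepsilon>0$. Hence $\tau=\infty$ almost everywhere, and these solutions are regular. ∎

Transversal crossings persist under small changes in $u$. So the nondegenerate games whose solution from zero starts off the hyperplanes and has $\tau>t$ form an open set. On this set, the position at time $t$ is continuous in $u$. We may therefore apply Fubini's theorem along the shifts (6). It follows that in almost every game the solution from zero is regular.

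The next lemma passes from this Markov equilibrium to all equilibria. It uses backward induction in continuous time, as in Calcagno et al. (2014).

**Lemma 5.** *If the solution from zero is regular, then $E_t(a)=\{V(a,t)\}$ for all $a$ and $t$, where $V$ is given by (4).*

*Proof.* The claim holds at $t=0$. By (1), if it holds for all $t<t_0$, then it holds at $t_0$. Suppose that it holds up to $t_0$. We extend it beyond $t_0$.

At least one player, say player 2, has no tie at $t_0$. By (1), all payoffs in $E_t(a)$ are within $O(t-t_0)$ of $V(a,t_0)$. So on some interval $[t_0,t_1]$, player 2 chooses $g(r)$ in every equilibrium. Choose $t_1$ so that there are no ties in $(t_0,t_1]$.

Let $d_i(t)$ be the supremum of $|v_i-V_i(a,s)|$ over all $a$, all $s\le t$ and all $v\in E_s(a)$. At an opportunity of player 2 at time $s$, the choice is $g(r)$, so player 1's payoff differs from its Markov counterpart by at most $d_1(s)$. At an opportunity of player 1, he gets the maximum over the rows, so the same bound holds. By (1),
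$$d_1(t)\le\Lambda\int_{t_0}^td_1(s)\,ds .$$
Gronwall's inequality gives $d_1=0$ on $[t_0,t_1]$.

Player 1 therefore chooses $f(c)$ on $(t_0,t_1]$ in every equilibrium. Both players' choices are now determined, so the same inequality holds for $d_2$, and $d_2=0$ on $[t_0,t_1]$. ∎

**Lemma 6.** *Let $\lambda_1\ge\lambda_2$. For games and initial points in bounded sets, there is a constant $M$ such that*
$$|p|\le Me^{\lambda_2t},\qquad|q|\le Me^{\lambda_1t},\qquad|x|,|y|\le M(1+t)e^{\lambda_1t}.$$

*Proof.* The maxima in the equations for $q_c$ and $q_{c'}$ differ by at most $2\|u\|$. So the derivative of $q_c-q_{c'}$ is $\lambda_1(q_c-q_{c'})+O(1)$, which gives the bound on $|q|$. The bound on $|p|$ is symmetric.

Given these bounds, the derivative of $x_r-x_{r'}$ is $\lambda_2(x_r-x_{r'})+O(e^{\lambda_1t})$. Likewise, the derivative of $y_c-y_{c'}$ is $\lambda_1(y_c-y_{c'})+O(e^{\lambda_2t})$. Integrating gives the last two bounds. ∎

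**Proof of Proposition 4.** In almost every game, Lemma 5 applies, so $H_T$ is the convex hull of the vectors $V(a,T)$. By (4) and Lemma 6, its diameter is
$$O\big((1+T)e^{(\lambda_1-\Lambda)T}\big)=O\big((1+T)e^{-\lambda_2T}\big).$$
The result follows because $E\subseteq H_T$. ∎

### A.3 Proof of Theorem 2 (General-Sum Games)

Fix a nondegenerate $u$ and a bounded set of initial points. Let $N_t$ consist of the points in this set that are covered by Lemma 4 and whose solution is not settled at time $t$.

If one coordinate of $x$ exceeds all the others by more than $2\|u\|$, then the corresponding row is the unique maximizer in every column. The same holds for $y$. So at an unsettled point, two coordinates of $x$, or two coordinates of $y$, differ by at most $2\|u\|$.

We bound the volume of the image of $N_t$ using Lemma 6.

- The vector $p$ has $n_1-1$ dimensions, each of size $O(e^{\lambda_2t})$.
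- The vector $q$ has $n_2-1$ dimensions, each of size $O(e^{\lambda_1t})$.
- The pair $(x,y)$ lies in one of finitely many slabs of bounded width. Its other $n_1+n_2-3$ dimensions each have size $O((1+t)e^{\lambda_1t})$.

The image therefore has volume $O((1+t)^{n_1+n_2}e^{\rho t})$, where
$$\rho=(n_1-1)\lambda_2+(n_2-1)\lambda_1+(n_1+n_2-3)\lambda_1 .$$
Since $\kappa-\rho=(n_1-1)\lambda_2-(n_1-2)\lambda_1=\gamma$, Lemma 4 gives
$$\operatorname{vol}(N_t)=O\big((1+t)^{n_1+n_2}e^{-\gamma t}\big).$$
The constant is uniform over bounded sets of games. By Fubini's theorem along the shifts (6), the same bound holds for the measure of the games, in any bounded set, whose solution from zero is not settled at time $t$.

Now take a game whose solution is regular and is settled at $(r^*,c^*)$ at time $t$. By Proposition 3 it stays settled. By Lemma 5, every equilibrium has continuation payoffs $V$ after every history. So $r^*$ and $c^*$ are the unique optimal choices whenever more than $t$ remains, and $(r^*,c^*)$ is a sur-place profile from time $t$. This proves the bound, and letting $t\to\infty$ proves the first assertion. ∎

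### A.4 Proof of Theorem 3 (Zero-Sum Games)

Let $u_2=-u_1$. Setting $p=-x$ and $y=-q$ reduces (3) to
$$\dot x_r=\lambda_2\big[x_r+\min_c\,(u_1(r,c)+q_c)\big],\qquad\dot q_c=\lambda_1\big[q_c+\max_r\,(u_1(r,c)+x_r)\big].$$
This system is Lipschitz, so it has a unique solution from every initial point.

In any equilibrium, player 1's payoff at an opportunity is the maximum or the minimum of his continuation payoffs. The inequality $d_1(t)\le\Lambda\int_0^td_1$ from Lemma 5 thus holds for all $t$. Hence $E_t(a)=\{V(a,t)\}$ in every zero-sum game.

Modulo constants, the system has the form
$$(\dot x,\dot q)=(\lambda_2x+F(q),\ \lambda_1q+G(x)),$$
with $F$ and $G$ Lipschitz. Its flow multiplies volume by $e^{\kappa_0t}$, where $\kappa_0=(n_1-1)\lambda_2+(n_2-1)\lambda_1$. For smooth $F$ and $G$ this is Liouville's formula, and the Lipschitz case follows by mollification.

Both $F$ and $G$ are bounded modulo constants. So $|x|=O(e^{\lambda_2t})$ and $|q|=O(e^{\lambda_1t})$ for initial points in a bounded set. At an unsettled point, two coordinates of $x$ or two coordinates of $q$ differ by at most $2\|u\|$. The reachable unsettled points therefore have volume
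$$O\big(e^{\kappa_0t}(e^{-\lambda_2t}+e^{-\lambda_1t})\big),$$
and their preimages have volume $O(e^{-\min(\lambda_1,\lambda_2)t})$.

Apply Fubini's theorem along the shifts $u_1(r,c)+x^0_r+q^0_c$. This gives the same bound for zero-sum games in any bounded set. Proposition 3 and the uniqueness of continuation payoffs then complete the proof, as in Appendix A.3. ∎

## References

Abreu, D. (1988). On the theory of infinitely repeated games with discounting. *Econometrica* 56, 383–396.

Aizenman, M. (1978). A sufficient condition for the avoidance of sets by measure preserving flows in $\mathbb R^n$. *Duke Mathematical Journal* 45, 809–813.

Aubin, J.-P. and A. Cellina (1984). *Differential Inclusions*. Springer.

Calcagno, R., Y. Kamada, S. Lovo, and T. Sugaya (2014). Asynchronicity and coordination in common and opposing interest games. *Theoretical Economics* 9, 409–434.

Caruana, G. and L. Einav (2008). A theory of endogenous commitment. *Review of Economic Studies* 75, 99–116.

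Gensbittel, F., S. Lovo, J. Renault, and T. Tomala (2018). Zero-sum revision games. *Games and Economic Behavior* 108, 504–522.

Kamada, Y. and M. Kandori (2020). Revision games. *Econometrica* 88, 1599–1630.

Kamada, Y. and T. Sugaya (2020). Optimal timing of policy announcements in dynamic election campaigns. *Quarterly Journal of Economics* 135, 1725–1797.

Lagunoff, R. and A. Matsui (1997). Asynchronous choice in repeated coordination games. *Econometrica* 65, 1467–1477.

Lovo, S. and T. Tomala (2015). Markov perfect equilibria in stochastic revision games. Working paper, HEC Paris.

Renault, J. and B. Ziliotto (2020). Limit equilibrium payoffs in stochastic games. *Mathematics of Operations Research* 45, 889–895.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Sorin, S. (1986). On repeated games with complete information. *Mathematics of Operations Research* 11, 147–160.
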